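\documentclass[prb,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Equilibrium structure at finite temperature from a nearly minimal set of special microscopic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an alloy on a lattice, the energy of one special microscopic state is known to give the equilibrium structure to first order in inverse temperature. We remove the restriction to high temperature. We construct $M$ configurations, independent of temperature, composition and interactions, whose energies determine the free energy with error $O(M^{-1/2})$ and the equilibrium structure with error $O(M^{-1/2}\ln M)$. The bounds hold in disordered and in periodically ordered phases with a finite correlation length, away from transitions. The interactions may be multibody and need not be sparse. For range $L$ the number of states grows only as $\ln L$, and infinite range is allowed. We also prove that (i) no other choice of states improves the dependence on $L$, or that on $M$ by more than logarithms, and (ii) without a hypothesis on the phase, the number of states must be proportional to the number of interactions.
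\end{abstract}

\maketitle

\textit{Introduction.}---
Take a substitutional alloy with $R$ components on a $d$-dimensional Bravais lattice. Its energy per site is linear in the correlation functions $q_X$ of clusters $X$,\cite{ce} $U=\sum_X J_Xq_X$. Its equilibrium macroscopic structure along a coordination $r$ is the canonical average $Q_r$ of $q_r$. In first-principles work the interactions $J_X$ are unknown, and the expensive operation is to compute the energy of a configuration. We ask how few configurations, chosen from the lattice alone, have to be computed.

Yuge\cite{yuge} found that the energy $U_r^{\rm proj}$ of a single ``projection state,'' measured from that of the random alloy, gives (with $k_{\rm B}=1$)
\begin{equation}
Q_r\simeq\langle q_r\rangle_1-\sqrt{\pi/2}\,\langle q_r\rangle_2\,U_r^{\rm proj}/T .
\label{eq:yuge}
\end{equation}
Here $\langle\,\rangle_1$ and $\langle\,\rangle_2$ are the mean and standard deviation over all configurations. This is the first-order term of the high-temperature expansion. Yuge and Ohta\cite{yo} added states for the second-order term by a singular value decomposition, and left higher orders open. Their exact expression needs up to as many states as there are clusters. Its truncations and Pad\'e approximants\cite{yom} come with no bound on the error in $Q_r$.

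Other approaches leave the same gap. Special quasirandom structures\cite{sqs} and weighted sets of ordered structures\cite{ssos,hart} are designed for the random alloy. Concentration-wave theories\cite{kha,gs} reach finite temperature through a mean-field approximation. Compressive sensing\cite{cs} recovers sparse interactions from few energies, but we show below that a small Euclidean error in the interactions does not control the thermodynamics.

Our result is as follows. Let clusters have at most $k\ge2$ sites. Let $K$ bound the sum of the $|J_X|$, with a weight that equals one up to a chosen length $L$ and grows very slowly beyond it. For any integers $P,b\ge1$ we construct $M\le c_kP$ configurations, where $c_k$ depends only on $k$. From $K$ and their energies, each known within $\eta$, we form an estimate $\hat f$ of the free energy $f$ per site. It satisfies
\begin{equation}
\begin{gathered}
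0\le\hat f-f\le\delta\equiv2B\,(K\epsilon+\Gamma\eta),\\
\epsilon=\sqrt{18\,dk\ln(RbL)/P}.
\end{gathered}
\label{eq:main}
\end{equation}
The constant $\Gamma$ depends only on $k$ and $R$. The quantity $B$ is a generalized susceptibility of the true equilibrium state. It is finite in a disordered phase ($b=1$), or a superlattice phase of period $b$, with a finite correlation length.

For every integer $D\ge1$, the same energies give an estimate of the structure with
\begin{equation}
|\hat Q_r-Q_r|\le\frac{D}{t_0}\left(\delta+2^{-D}H\right).
\label{eq:mainQ}
\end{equation}
Here $t_0$ and $H$ describe a disc in which the free energy is analytic in $J_r$. For $D\approx\log_2(H/\delta)$ and $\eta=0$ the error is $O(M^{-1/2}\ln M)$.

Neither bound requires $K/T$ to be small, and one list of configurations serves all interactions, temperatures, compositions and coordinations. At range $L$ there are of order $L^{d(k-1)}$ interactions, while $M$ grows as $\ln L$. We now give the definitions and proofs, and then show that this number of states is nearly the least possible.

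\textit{Derivation and concept.}---
Label the sites by $x\in\mathbb Z^d$, with the maximum norm $|x|$, and let $\sigma_x\in\{1,\dots,R\}$. For $\xi=(x,a)$ with $1\le a<R$, put
\[
\phi_\xi=\frac{R\,\mathbf 1[\sigma_x=a]-1}{R-1}.
\]
These functions and the constant form a single-site basis, and $|\phi_\xi|\le1$. A cluster is a set $X=\{\xi_1,\dots,\xi_n\}$ on $n\le k$ distinct sites, taken modulo translation.

A translation-invariant state $\mu$ has structure $q_X(\mu)=\langle\prod_i\phi_{\xi_i}\rangle_\mu$. Its energy per site is $U(\mu)=\sum_XJ_Xq_X(\mu)$, measured from that of the equiatomic random alloy. In the thermodynamic limit
\[
f=\min_\mu\,[U(\mu)-Ts(\mu)],
\]
where $s$ is the entropy per site and $\mu$ runs over the states of the prescribed composition. This set is compact and convex, and $s$ is affine and upper semicontinuous.\cite{georgii} The minimizers are the equilibrium states, and $Q_r$ is their value of $q_r$.

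Fix an integer $L\ge2$ and define
\begin{align*}
w(\ell)&=[\ln\max(\ell,L)/\ln L]^{1/2},\\
\|J\|&=\sum_Xw(\diam X)\,|J_X|,\\
\|q\|_*&=\sup_X|q_X|/w(\diam X).
\end{align*}
Our only assumption on the interactions is $\|J\|\le K$. For range at most $L$ this reads $\sum_X|J_X|\le K$.

To define $B$, let $\nu$ be a state invariant under $b\mathbb Z^d$. Let $u(\xi_1,\dots,\xi_n)$ be the joint cumulant of the $\phi_{\xi_i}$ in $\nu$, set to zero if two sites coincide. Put
\begin{equation}
\begin{gathered}
S_n=\sum w(\diam\{x_i\})\,|u(\xi_1,\dots,\xi_n)|,\\
B(\nu)=\sum_{n=1}^k\sum_\Pi\prod_{A\in\Pi}S_{|A|}.
\end{gathered}
\end{equation}
The first sum runs over all $n$-tuples with $x_1\in\{0,\dots,b-1\}^d$, and $\Pi$ runs over the partitions of $\{1,\dots,n\}$ into blocks $A$. We call a state $(b,B)$-\emph{regular} if it is a finite mixture of translation averages of states $\nu$ with $B(\nu)\le B$. The hypothesis of Eq.~(\ref{eq:main}) is that the alloy has a $(b,B)$-regular equilibrium state.

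Exponential decay of the cumulants is sufficient, and phase coexistence is allowed. For example, with $k=2$, the equiatomic nearest-neighbor Ising model on $\mathbb Z^d$, of either sign, meets the hypothesis with $b\le2$ at every positive $T\ne T_c$. The reason is that the truncated pair correlations of its pure phases decay exponentially.\cite{abf,dgr}

We first choose wave vectors. Regard $\xi$ as an element of $\Xi=\mathbb Z^d\times\mathbb Z_{R-1}$. For each $n\le k$ and each $\Pi$, let $\mathcal G_\Pi$ be the group $\Xi^n$ modulo independent translations of the blocks by $b\mathbb Z^d$. For $h\in\mathcal G_\Pi$ let $|h|$ be the largest diameter of a block. Then $|h-h'|\le|h|+|h'|$, and at most $R^kb^{dk}(2\ell+1)^{dk}$ elements have $|h|\le\ell$.

A character of $\mathcal G_\Pi$ is a product $\chi=\prod_{j=1}^n\psi_j(\xi_j)$ of plane waves on $\Xi$, whose wave vectors sum within each block to an element of $(2\pi/b)\mathbb Z^d$. Draw $P$ characters $\chi_l$ independently and uniformly, and set
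\[
\Delta(h)=P^{-1}\sum_{l=1}^P{\rm Re}\,\chi_l(h).
\]
This random choice is familiar from small-bias sets\cite{ar} and from quadrature of absolutely convergent Fourier series.\cite{dgs}

We have $\Delta(0)=1$. For $h\ne0$ the terms have mean zero and lie in $[-1,1]$. Put $N(\ell)=4R^kb^{dk}(2\ell+3)^{dk+2}$. By Hoeffding's inequality, the bound $\Delta(h)^2\le2\ln N(|h|)/P$ fails with probability at most $2/N(|h|)$. The sum of these probabilities over $h\neq0$ is at most $\frac12\sum_{\ell\ge0}(2\ell+3)^{-2}<\frac18$. We fix a draw for which the bound never fails.

Given $h\ne h'$, let $\ell=\max(|h|,|h'|,L)$. Since $2|h-h'|+3\le4\ell+3\le\ell^4$ and $dk\ge2$,
\[
\ln N(|h-h'|)\le9dk\ln(Rb\ell)\le9dk\ln(RbL)\,w(\ell)^2 .
\]
Therefore
\begin{equation}
|\Delta(h-h')|\le\epsilon\,w(|h|)\,w(|h'|)\qquad(h\ne h').
\label{eq:bias}
\end{equation}
The chosen characters do not depend on $L$.

Next we turn each chosen character into configurations. For complex amplitudes $|z_j|\le1$, define the concentration wave
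\begin{equation}
m(\xi)=\frac\rho n\sum_{j=1}^n{\rm Re}\,[z_j\psi_j(\xi)],\qquad\rho=(R-1)^{-2}.
\label{eq:wave}
\end{equation}
Occupy the sites independently, placing species $a<R$ at $x$ with probability $[1+(R-1)m(x,a)]/R$, and species $R$ otherwise. These probabilities are nonnegative, and $\langle\phi_\xi\rangle=m(\xi)$. By the strong law of large numbers, almost every outcome has, for all $X$, the correlation functions
\[
q_X(z)=\text{average over $y\in\mathbb Z^d$ of }\prod_{\xi\in X}m(\xi+y).
\]
We fix one such outcome for each $z$ that we use.

The function $q_X(z)$ is a homogeneous polynomial of degree $|X|$ in $z$ and $\bar z$. Its coefficient of $z_1\cdots z_n$ is
\[
n!\,(\rho/2n)^n\,\chi^{\rm av}(X).
\]
Here $\chi^{\rm av}(X)$ is the average of $\chi$ over all orderings and translations of $X$ when $|X|=n$, and is zero otherwise.

A polynomial of degree at most $k$ in $2n$ real variables is determined by its values at a suitable fixed set of $\binom{2n+k}{k}$ points with $|z_j|\le1$. Our special microscopic states are the configurations at these points, for all chosen characters. Their number obeys $M\le c_kP$ with $c_k=\sum_{n\le k}\mathcal B_n\binom{2n+k}{k}$, where $\mathcal B_n$ is the number of partitions $\Pi$. Call their structures $q^{(1)},\dots,q^{(M)}$. By interpolation, each $\chi^{\rm av}$ is a complex linear combination of the $q^{(i)}$. The moduli of its coefficients sum to at most a constant $\Gamma$ that depends only on $k$ and $R$.

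Let $E_i$ be the computed energies, measured from that of the random alloy, so that
\[
\Bigl|E_i-\sum_XJ_Xq_X^{(i)}\Bigr|\le\eta .
\]
Finite supercells can be used. Repeating a large cube of a configuration periodically changes its structure arbitrarily little in the norm $\|\cdot\|_*$, and the resulting error can be counted in $\eta$.

The central property of these states is that they nearly span every regular structure. For each $(b,B)$-regular $\mu$ there are real weights $\lambda_i$ with
\begin{equation}
\Bigl\|q(\mu)-\sum_i\lambda_iq^{(i)}\Bigr\|_*\le\epsilon B,\qquad\sum_i|\lambda_i|\le\Gamma B .
\label{eq:span}
\end{equation}
Both bounds survive mixing, so we may take $\mu$ to be the translation average of one $\nu$. On distinct sites the moment-cumulant formula gives
\[
\Bigl\langle\prod_{j=1}^n\phi_{\xi_j}\Bigr\rangle_\nu=\sum_\Pi F_\Pi,\qquad F_\Pi=\prod_{A\in\Pi}u\bigl((\xi_j)_{j\in A}\bigr).
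\]
The moments themselves need not be summable. Each $F_\Pi$, however, is a summable function on its own group $\mathcal G_\Pi$. Since $w\ge1$,
\[
\sum_hw(|h|)\,|F_\Pi(h)|\le\prod_{A\in\Pi}S_{|A|}.
\]
Put $a_l=\sum_hF_\Pi(h)\overline{\chi_l(h)}$. Then
\[
P^{-1}\sum_l{\rm Re}\,[a_l\chi_l(h)]=\sum_{h'}F_\Pi(h')\,\Delta(h-h').
\]
The term $h'=h$ equals $F_\Pi(h)$. By Eq.~(\ref{eq:bias}) the other terms total at most $\epsilon\,w(|h|)\prod_AS_{|A|}$ in modulus.

Now sum over $\Pi$, average over the orderings and translations of $X$, and use $|h|\le\diam X$. This shows that the vector
\[
\sum_{n,\Pi}P^{-1}\sum_l{\rm Re}\,[a_l\chi_l^{\rm av}]
\]
differs from $q(\mu)$ by at most $\epsilon B$ in the norm $\|\cdot\|_*$. It is a real combination of the $q^{(i)}$. Because $|a_l|\le\prod_AS_{|A|}$, its weights total at most $\Gamma B$ in modulus. This proves Eq.~(\ref{eq:span}).

We can now define the estimate, in the spirit of optimal recovery.\cite{mr} For any state $\mu$ and weights $\lambda$, let
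\[
e(\mu,\lambda)=K\Bigl\|q(\mu)-\sum_i\lambda_iq^{(i)}\Bigr\|_*+\eta\sum_i|\lambda_i| ,
\]
and put
\begin{equation}
\begin{gathered}
\hat U(\mu)=\inf_\lambda\Bigl[\sum_i\lambda_iE_i+e(\mu,\lambda)\Bigr],\\
\hat f=\min_\mu\,[\hat U(\mu)-Ts(\mu)].
\end{gathered}
\label{eq:est}
\end{equation}
These expressions involve the interactions only through the $E_i$ and $K$. The inequality $\|J\|\le K$ gives $|U(\mu)-\sum_i\lambda_iE_i|\le e(\mu,\lambda)$. Hence, for every state,
\begin{equation}
U(\mu)\le\hat U(\mu)\le U(\mu)+2\inf_\lambda e(\mu,\lambda).
\label{eq:sandwich}
\end{equation}
The functional $\hat U$ is convex, and is $K$-Lipschitz in $q(\mu)$ for the norm $\|\cdot\|_*$. Since $w(\ell)\to\infty$, it is continuous in $\mu$. The minimum in Eq.~(\ref{eq:est}) is therefore attained, at some $\hat\mu$.

The left inequality in Eq.~(\ref{eq:sandwich}) gives $\hat f\ge f$. Inserting the regular equilibrium state into Eq.~(\ref{eq:est}), and using Eq.~(\ref{eq:span}) and the right inequality, gives $\hat f\le f+\delta$. This proves Eq.~(\ref{eq:main}).

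The one-sidedness of Eq.~(\ref{eq:sandwich}) is what removes the need for high temperature. A Hamiltonian fitted to the $E_i$ can have spurious states of low energy. The functional $\hat U$ never underestimates an energy, so it has to be accurate at only one state, the true one.

It remains to extract the structure. Let $f(t)$ and $\hat f(t)$ be the two minima with the known term $tq_r(\mu)$ added. Using $\hat\mu$ as a trial state gives $f(t)\le f+\delta+tq_r(\hat\mu)$. Thus, for all $t>0$,
\begin{equation}
\frac{f(t)-f-\delta}{t}\le q_r(\hat\mu)\le\frac{f+\delta-f(-t)}{t}.
\end{equation}
If $f(t)$ is differentiable at zero, then $f'(0)=Q_r$ and $q_r(\hat\mu)\to Q_r$ as $\delta\to0$. The single state $\hat\mu$ thus gives every such coordination.

The rate in Eq.~(\ref{eq:mainQ}) holds under two hypotheses, which express that the alloy is away from a transition. First, the perturbed alloy has a $(b,B)$-regular equilibrium state for every real $|t|\le t_0$. Second, $f(t)$ extends analytically to the disc $|t|<2t_0$, where $|f(t)-f(0)|\le H$. With $\vartheta_j=(2j-1)\pi/2D$, define
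\begin{equation}
\hat Q_r=\frac1{4Dt_0}\sum_{j=1}^{2D}\frac{(-1)^{j+1}}{\sin^2(\vartheta_j/2)}\,\hat f(t_0\sin\vartheta_j).
\label{eq:riesz}
\end{equation}
By the Riesz interpolation formula,\cite{zyg} this rule returns the exact derivative at zero for any polynomial of degree at most $D$, and its weights have total modulus $D/t_0$.

On $[-t_0,t_0]$ the argument above gives $|\hat f(t)-f(t)|\le\delta$. By Cauchy's estimate, $f(t)$ differs there from its Taylor polynomial of degree $D$ by at most $2^{-D}H$. Applying the rule to this polynomial proves Eq.~(\ref{eq:mainQ}).

\textit{Applications and discussions.}---
We first obtain an explicit correction to Eq.~(\ref{eq:yuge}). From here on the alloy is binary and equiatomic, with spins $\sigma_x=\pm1$, exact energies, and pair interactions $J(x)=J(-x)$ of range at most $L$. Put $V=-J/T$, and suppose $\sum_x|V(x)|\le\kappa\le1/25$. Let $C(x)=\langle\sigma_0\sigma_x\rangle$ for $x\ne0$ and $C(0)=0$, so that $Q_r=C(r)$. Writing $*$ for convolution, set
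\[
W_j=\sum_{n\ge j}|V|^{*n},\qquad\sum_xW_j(x)\le\frac{\kappa^j}{1-\kappa}.
\]

The Dobrushin interdependence matrix is bounded by $|V(x-y)|$. The zero-field Gibbs state is therefore unique, and it is the equiatomic equilibrium state. For a local function $F$, the quantity $\langle\sigma_xF\rangle$ is half the difference of the averages with $\sigma_x$ frozen at $+1$ and at $-1$. Dobrushin's comparison theorem (Ref.~\onlinecite{georgii}, Theorem 8.20) then gives
\begin{equation}
|\langle\sigma_xF\rangle|\le\tfrac12\sum_y\osc_y(F)\,W_0(x-y),
\label{eq:dob}
\end{equation}
where $\osc_y(F)$ is the largest change of $F$ on flipping $\sigma_y$.

Taking $F=\sigma_0$ yields $|C|\le W_1$. Since $w(nL)\le n$, the state is regular with $b=1$ and $B=\kappa/(1-\kappa)^2$.

For $x\ne0$ we also have $C(x)=\langle\sigma_x\tanh Y\rangle$, where $Y=\sum_yV(y)\sigma_y$. The function $F=Y-\tanh Y$ has $\osc_y(F)\le2\kappa^2|V(y)|$. Equation~(\ref{eq:dob}) therefore gives $|C-V-V*C|\le\kappa^2W_1$ away from the origin. Inserting $|C|\le W_1$, and then inserting the result once more, we obtain
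\begin{align}
|C-V|&\le W_2+\kappa^2W_1,\label{eq:first}\\
|C-V-V*V|&\le W_3+2\kappa^2W_1\quad(x\ne0).\label{eq:second}
\end{align}

Let $p_l$ be the wave vectors chosen above for $n=2$, one block and $b=1$. Almost surely $2p_l\notin2\pi\mathbb Z^d$. With $z_1=z_2=1$, Eq.~(\ref{eq:wave}) becomes $m(x)=\cos(p_l\cdot x)$. This state has $q_x=\frac12\cos(p_l\cdot x)$ and energy $E_l=\frac14\sum_xJ(x)\cos(p_l\cdot x)$. For $0<|r|\le L$ we claim
\begin{equation}
Q_r=-\frac{J(r)}T+\frac{16}{PT^2}\sum_{l=1}^PE_l^2\cos(p_l\cdot r)+\mathcal R,
\label{eq:explicit}
\end{equation}
with $|\mathcal R|\le\sqrt2\,\epsilon\kappa^2+4\kappa^3$.

Indeed, the second term equals $\sum_y(V*V)(y)\Delta(y-r)$. By Eq.~(\ref{eq:bias}) and $w(2L)\le\sqrt2$, it differs from $(V*V)(r)$ by at most $\sqrt2\,\epsilon\kappa^2$. Equation~(\ref{eq:second}) bounds the rest.

The first term of Eq.~(\ref{eq:explicit}) is the content of Eq.~(\ref{eq:yuge}) and costs one more state. For instance, $J(r)$ is twice the energy of a covering of the lattice by independent dimers of equal spins along $r$. The second term reduces the error at order $T^{-2}$ by a factor of order $\epsilon$, and needs no thermodynamic simulation.

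We next show that no other list of states does substantially better. Let $0<\theta<1/4$, $L\ge4/\theta^2$ and $r=(1,0,\dots,0)$. There is an absolute constant $c>0$ such that any list of
\begin{equation}
M<\frac{c\,\ln L}{\theta^2\ln(1/\theta)}
\label{eq:lower}
\end{equation}
structures, fixed in advance, fails in both of the following ways.

(i) Two alloys of the above class have the same $M$ energies, and their free energies differ by at least $\theta\kappa^2T/16$.

(ii) Two alloys of the above class have the same $M$ energies, and their values of $Q_r$ differ by at least $\theta\kappa^2/16$.

We use Alon's theorem:\cite{alon} if a real $n\times n$ matrix has diagonal entries of modulus at least $1/2$ and all other entries of modulus at most $\theta$, where $1/(2\sqrt n)\le\theta<1/4$, then its rank is at least $c_0\ln n/[\theta^2\ln(1/\theta)]$ for an absolute $c_0>0$. Take $c=c_0/2$.

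Consider the pairs $\pm x$ with $0<|x|<L$ and first coordinate divisible by 3. Their number is $n\ge L/4\ge\max(\theta^{-2},\sqrt L)$. Restrict the $M$ structures to these pairs. If every coordinate unit vector were within $\theta$ of their span in the maximum norm, the approximants would form a matrix contradicting Alon's theorem. By duality, there is thus a vector $v$ orthogonal to all $M$ structures with $\|v\|_\infty>\theta\|v\|_1$.

Extend $v$ to an even function on $\mathbb Z^d$, and normalize it so that $\sum_x|v(x)|=\kappa/2$. Choose its sign so that, for some $x_*$,
\[
v(x_*)=v_*\equiv\max_x|v(x)|\ge\theta\kappa/4 .
\]
Adding a multiple of $v$ to $V$ changes none of the $M$ energies.

For (i), let $V_t=\frac\kappa4(\mathbf 1_{x_*}+\mathbf 1_{-x_*})+tv$ with $|t|\le1$. Its free energy $f_t$ obeys $df_t/dt=-\frac T2\sum_xv(x)C_t(x)$. By Eq.~(\ref{eq:first}),
\[
\sum_xv(x)C_t(x)\ge\frac{\kappa v_*}2+t\sum_xv(x)^2-v_*\kappa^2\,\frac{1+\kappa}{1-\kappa}.
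\]
The term linear in $t$ integrates to zero. Hence $f_{-1}-f_1\ge T\kappa v_*/4$, which proves (i).

For (ii), put $y=r-x_*$ and compare $V_0=\frac\kappa4(\mathbf 1_y+\mathbf 1_{-y})$ with $V=V_0+v$. The first coordinate of $y$ is 1 modulo 3 and $y\ne r$, so $r$ is not a multiple of $y$. Under $V_0$ the sites $0$ and $r$ lie on independent chains, and $Q_r=0$.

For $V$, reading first coordinates modulo 3 shows that $v(r)$, $v(r+y)$ and $(v*v)(r)$ all vanish. Thus $V(r)=0$ and $(V*V)(r)=\kappa v_*/2$. Every walk from $0$ to $r$ uses at least one step of $v$, so
\[
|V|^{*j}(r)\le j\kappa^{j-1}v_*\qquad(j\ge1).
\]
The right side of Eq.~(\ref{eq:second}) at $r$ is therefore at most $5\kappa^2v_*/(1-\kappa)^2\le\kappa v_*/4$. It follows that $Q_r\ge\kappa v_*/4$, which proves (ii).

These lower bounds nearly match the construction. For this class $K=\kappa T/2$, and Eq.~(\ref{eq:main}) gives $\delta=\epsilon\kappa^2T/(1-\kappa)^2$. At fixed $d$, a free-energy error of order $\theta\kappa^2T$ is thus reached with $O(\theta^{-2}\ln L)$ states. Equation~(\ref{eq:lower}) shows that at most a factor $\ln(1/\theta)$ could be saved. Equation~(\ref{eq:explicit}) matches (ii) in the same way when $\kappa\le\theta$.

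For a fixed, sufficiently small $\kappa$, the high-temperature expansion\cite{israel} supplies $t_0$ and $H$ proportional to $T$ and independent of $L$. So Eq.~(\ref{eq:mainQ}) is also optimal up to logarithms of the accuracy. Statement (ii) shows, in addition, that no bounded number of special states can give the $T^{-2}$ term of $Q_r$ for all ranges.

Finally, the hypothesis on the phase cannot be dropped. Let $g$ be the number of pairs $\pm x$ with $0<|x|\le L$, and take any $M\le g/2$ structures. Let $\mathsf N$ be the orthogonal projection of $\mathbb R^g$ onto the vectors orthogonal to all of them, and let $\gamma_p=(\cos p\cdot x)_x\in\mathbb R^g$. The average of $\|\mathsf N\gamma_p\|_2^2$ over $p$ is $\frac12{\rm tr}\,\mathsf N\ge g/4$. Choose $p$ with $\|\mathsf N\gamma_p\|_2^2\ge g/4$, and set
\[
J=-K\,\mathsf N\gamma_p/\|\mathsf N\gamma_p\|_1 .
\]
All $M$ energies vanish, as they do for the ideal solution $J=0$.

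The wave $m(x)=\cos(p\cdot x+\varphi)$, averaged over $\varphi$, is an equiatomic state with energy
\[
-\frac K2\,\frac{\|\mathsf N\gamma_p\|_2^2}{\|\mathsf N\gamma_p\|_1}\le-\frac{K\|\mathsf N\gamma_p\|_2}{2\sqrt g}\le-\frac K4 .
\]
Hence $f\le-K/4$, whereas the ideal solution has $f=-T\ln2$. For $T\le K/(8\ln2)$ the two free energies differ by at least $K/8$. The equilibrium energy is then at most $-K/8$, so some $|Q_x|$ is at least $1/8$, whereas all $Q_x$ vanish in the ideal solution. A method valid in every phase therefore needs more than $g/2$ states.

The same example justifies our remark on fitting. Since $\|\mathsf N\gamma_p\|_1\ge\gamma_p\cdot\mathsf N\gamma_p=\|\mathsf N\gamma_p\|_2^2$, we have $\|J\|_2\le2K/\sqrt g$. Interactions arbitrarily close in Euclidean norm can thus have different thermodynamics.

The results have several limits. They concern lattice systems only, and they give no bound at a critical point, where $B$ diverges. They count energy evaluations, and we make no claim about the cost of solving the convex problem in Eq.~(\ref{eq:est}). The constants are not optimized, so with only a few dozen relevant clusters a direct fit remains cheaper. The alloys used in the lower bounds need not have the full point symmetry of the lattice.

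In summary, special microscopic states that are independent of temperature and interactions determine the equilibrium structure well beyond the high-temperature limit. They do so with a controlled error in every regular phase, ordered or disordered. The number required is logarithmic in the interaction range and, up to logarithms, inversely quadratic in the error, and neither dependence can be improved.

\end{document}
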